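\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheoremstyle{mythm}{3pt}{3pt}{}{16pt}{\bfseries}{:}{.5em}{}
\theoremstyle{mythm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{construction}{Construction}
\renewcommand{\theconstruction}{\Alph{construction}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\pt}[1]{\langle #1\rangle}
\DeclareMathOperator{\rank}{Rank}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title{On the Maximum Length of Optimal Locally Repairable Codes}
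\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Linear codes with $(r,\delta)$-locality that meet the Singleton-type bound are studied. For minimum distance $2\delta+1$, the maximum length is determined exactly over every sufficiently large field. The longest codes are obtained by proving that any set of boundedly many points tiles a projective space of large order, subject only to divisibility. For larger distances, the length bound of Cai, Miao, Schwartz, and Tang is sharpened, with no arithmetic assumption on the length or the dimension. In particular, the length is $O(q^{2\delta-1})$ for every fixed distance above $2\delta$, whereas the earlier exponent could reach $3\delta-1$.
\end{abstract}

\section{Introduction}

A distributed storage system must continually rebuild the contents of failed disks. An $[n,k]$ MDS code protects the data with the least possible redundancy, but rebuilding even one symbol requires reading $k$ others. Locally repairable codes \cite{HCL,GHSY} spend some extra redundancy so that $r\ll k$ symbols suffice. Prakash \emph{et al.} \cite{PKLK} extended the idea to $(r,\delta)$-locality, where every symbol lies in a set of at most $R=r+\delta-1$ symbols that can correct $\delta-1$ erasures on its own. They proved a Singleton-type bound on the minimum distance $d$, and codes meeting it are called optimal. Since small fields are cheaper to work with, one asks how long an optimal code over $\F_q$ can be. For $d\le2\delta$ there are arbitrarily long examples \cite{LXY,CMST,KWG}, so we consider $d\ge2\delta+1$.

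One line of work gives upper bounds. For $\delta=2$, Guruswami, Xing, and Yuan \cite{GXY} obtained $n=O(dq^3)$, with the exponent raised to $3+4/(d-4)$ when $4\mid d$. Refinements for small $d$ appear in \cite{CFXHF,LWXY}. Cai, Miao, Schwartz, and Tang \cite{CMST} treated general $\delta$, assuming $R\mid n$ and a condition on $k$. For $d\le R$ their bound is $O(q^{(d-\delta)/m-1})$, where $m=\lfloor(d-1)/(2\delta)\rfloor$. Zhou and Cao \cite{ZC} recently obtained this exponent without those assumptions, and information locality with $r\mid k$ was treated in \cite{CS}. For $d=2\delta+1$, $r\ge\delta+2$, and disjoint repair sets, Chen \emph{et al.} \cite{CFC} improved the leading constant to $R/\binom{R}{\delta}$. Bounds of this kind were known to be attained only in special cases \cite{CFXHF,CFC}.

A second line of work gives constructions. Tamo and Barg \cite{TB} reached length $q$. For $\delta=2$ and $d=5$, length $\Theta(q^2)$ was achieved in \cite{GXY,Jin,BCGLP}. In \cite{CMST}, Steiner systems were used to reach the optimal order $q^\delta$ for $d=2\delta+1$. Those codes are shorter than the bound of \cite{CFC} by a factor of about $\delta!$. Sparse hypergraphs give super-linear length for larger distances \cite{XY,KWG}.

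Our main result settles the distance $2\delta+1$ over large fields. Let $r\ge3$, let $q$ be large in terms of $r$ and $\delta$, let $n>(2\delta+1)R^2$, and put $\Delta=R\lceil n/R\rceil-n$. We prove (Theorem \ref{thm:main}) that an optimal code of length $n$ and distance $2\delta+1$ exists if and only if
\[
\Delta\le r-\delta-2\qquad\text{and}\qquad
n\le\frac{R}{\binom{R}{\delta}}\cdot\frac{q^{\delta+1}-1}{q-1}+(2\delta-1)\Delta .
\]
Nothing is assumed about the repair sets or the characteristic. The existence part rests on a tiling theorem for projective spaces (Theorem \ref{thm:tiling}). Our second result (Theorem \ref{thm:bounds}) concerns all distances. It lowers the exponent of \cite{CMST,ZC} whenever $d\not\equiv1,2\pmod{2\delta}$, and also when $d\equiv2\pmod{2\delta}$ if the characteristic is fixed. It shows that the exponent never exceeds $2\delta-1$. We do not determine the true exponent for general $d$, but for a family of codes with $d=2R$ we determine it to within $1/2$.

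Section \ref{sec:prelim} fixes the notation. Section \ref{sec:bounds} describes the structure of long optimal codes and derives the upper bounds. Section \ref{sec:constr} constructs the codes, and Section \ref{sec:concl} lists what remains open. The technical lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

Let $[n]=\{1,\dots,n\}$. For an $[n,k,d]_q$ linear code $\cC$ and $E\subseteq[n]$, we write $\cC|_E$ for the code punctured to $E$, and $\rank(E)$ for its dimension. We write $\cC(E)$ for the space of codewords supported in $E$. Recall that $\rank(E)<k$ implies $|E|\le n-d$ \cite{MS}.

Throughout, $r,\delta\ge2$, and
\[
R=r+\delta-1,\qquad K=\binom{R}{\delta},\qquad \nu_b=\frac{q^b-1}{q-1}.
\]
Thus $\nu_b$ is the number of points of the projective space $\PG(b-1,q)$. Unless stated otherwise, implied constants depend only on $r$, $\delta$, and $d$.

\begin{definition}[\cite{PKLK}]
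A set $S\subseteq[n]$ is a \emph{repair set} of $\cC$ if $|S|\le R$ and every nonzero word of $\cC|_S$ has weight at least $\delta$. The code has \emph{all symbol $(r,\delta)$-locality} if its repair sets cover $[n]$.
\end{definition}

\begin{lemma}[\cite{PKLK}]\label{lem:singleton}
An $[n,k,d]_q$ linear code with all symbol $(r,\delta)$-locality satisfies
\begin{equation}\label{eq:singleton}
d\le n-k+1-\left(\left\lceil\frac kr\right\rceil-1\right)(\delta-1).
\end{equation}
\end{lemma}

By an \emph{optimal code} we mean a linear code with all symbol $(r,\delta)$-locality that attains equality in \eqref{eq:singleton}. The bound that we improve is the following.

\begin{theorem}[\cite{CMST}]\label{thm:old}
Consider an optimal $[n,k,d]_q$ code with $d\ge2\delta+1$, $k>r$, and $R\mid n$. Write $k=ur+v$ with $0\le v<r$, and assume $v=0$ or $u\ge2(r+1-v)$. Then $n=O(q^{h/m-1})$, where $h=nr/R-k$ and $m=\lfloor(d-1)/(2\delta)\rfloor$.
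\end{theorem}

\section{Bounds on the Length of Optimal Codes}\label{sec:bounds}

In this section $\cC$ is an optimal $[n,k,d]_q$ code with $d\ge2\delta+1$ and $n>dR^2$. Shorter codes have length bounded independently of $q$. We write
\[
d-\delta=\epsilon R+g\quad(0\le g<R),\qquad h=\epsilon r+g,\qquad T=\lceil n/R\rceil,\qquad\Delta=TR-n .
\]
We start from a convenient cover by repair sets.

\begin{lemma}\label{lem:cover}
There are repair sets $S_1,\dots,S_\ell$ covering $[n]$, each containing a coordinate that lies in none of the earlier ones, such that at least $\epsilon+1$ of them have size $R$, have rank $r$, and meet no other $S_i$.
\end{lemma}

For $R\mid n$, the repair sets were shown in \cite{CMST} to give a partition of $[n]$, under the conditions of Theorem \ref{thm:old}. The next theorem covers every residue of $n$.

\begin{theorem}\label{thm:structure}
We have $g+\Delta\le r-1$ and $k=Tr-\Delta-h$. Moreover, there are a linear code $\cD\supseteq\cC$ of dimension $k+h$ and pairwise disjoint sets $P_1,\dots,P_T\subseteq[n]$, each of size at most $R$, such that
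\begin{equation}\label{eq:private}
\sum_{i=1}^T(R-|P_i|)\le2\Delta
\end{equation}
and, for each $i$,
\begin{equation}\label{eq:local}
\dim\cD(E)=|E|-\delta+1\qquad\text{whenever }E\subseteq P_i\text{ and }|E|\ge\delta-1.
\end{equation}
\end{theorem}

\begin{proof}
Put $\tau=\lceil k/r\rceil$ and $a=\tau r-k$, so that $0\le a<r$. Optimality gives
\begin{equation}\label{eq:nk}
n=(\tau+\epsilon)R+g-a,\qquad n-k=(\tau+\epsilon)(\delta-1)+h .
\end{equation}
Take the sets of Lemma \ref{lem:cover}, and define
\[
N_i=S_i\setminus\bigcup_{j<i}S_j,\qquad P_i=S_i\setminus\bigcup_{j\ne i}S_j,\qquad
\cL_i=\cC^\perp(S_i),\qquad \cD=\Bigl(\sum_i\cL_i\Bigr)^\perp .
\]
Let $\lambda_i=\dim\cL_i|_{N_i}$. Since $S_i$ is a repair set, $\cL_i$ projects onto all of $\F_q^E$ for every $E\subseteq S_i$ with $|E|\le\delta-1$. Hence $\lambda_i\ge\min\{|N_i|,\delta-1\}\ge1$. For $E\subseteq P_i$, the space $\cD(E)$ is the dual of $\cL_i|_E$. Therefore \eqref{eq:local} holds for every $i$ with $\lambda_i=\delta-1$. This includes the $\epsilon+1$ special sets of Lemma \ref{lem:cover}.

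Let $E$ consist of $\epsilon$ special sets and $\min\{g,r\}+\delta-1$ coordinates of another one. Then $|E|<d$, so $\cD(E)\cap\cC=0$. On the other hand, $\cL_1,\dots,\cL_{i-1}$ vanish on $N_i$, so $\dim\cD\le n-\sum_i\lambda_i$. With $\Lambda=\sum_i\lambda_i-(\tau+\epsilon)(\delta-1)$, these facts and \eqref{eq:nk} give
\begin{equation}\label{eq:squeeze}
\epsilon r+\min\{g,r\}\le\dim\cD-k\le\epsilon r+g-\Lambda .
\end{equation}
In particular, $\Lambda\le\max\{g-r,0\}\le\delta-2$.

Let $\ell'$ be the number of indices with $|N_i|\ge\delta$. From $\sum_i\lambda_i\ge\ell'(\delta-1)$ we get $\ell'\le\tau+\epsilon$. For these indices $\lambda_i\ge|N_i|-r$, and for the others $\lambda_i=|N_i|$. Hence $\sum_i\lambda_i\ge n-\ell'r$, that is,
\[
\Lambda\ge(\tau+\epsilon-\ell')r+g-a>g-r .
\]
Comparing with the upper bound on $\Lambda$, we find $g<r$ and $\Lambda\le0$. The last display now forces $\ell'=\tau+\epsilon$ and $g\le a$. It follows that $\Lambda=0$, that $\ell=\ell'$, and that every $\lambda_i$ equals $\delta-1$.

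Thus \eqref{eq:local} holds for all $i$, and \eqref{eq:squeeze} gives $\dim\cD=k+h$. By \eqref{eq:nk}, $T=\tau+\epsilon=\ell$ and $\Delta=a-g$, which proves the first two claims. Finally, a coordinate outside all the $P_i$ lies in at least two of the $S_i$. So $\sum_i|P_i|\ge2n-\sum_i|S_i|\ge2n-TR$, which is \eqref{eq:private}.
\end{proof}

To bound the length, we discard the few irregular sets and lower the number of global parity checks.

\begin{definition}
A \emph{$(w,b,D)$-system} consists of $[R,r,\delta]_q$ MDS codes $\cM_1,\dots,\cM_w$ and a linear map $\sigma\colon\cM_1\oplus\dots\oplus\cM_w\to\F_q^b$ whose kernel contains no nonzero word of weight less than $D$.
\end{definition}

For $0\le b\le h$, define
\[
d_b=b+\delta+\left\lfloor\frac{b-g}{r}\right\rfloor(\delta-1).
\]
Note that $d_h=d$, and that $d_b\ge b+1$ because $g<r$. The reduction in \cite{CMST} removes whole repair sets. In the next lemma we may also remove part of one.

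\begin{lemma}\label{lem:system}
For every $0\le b\le h$ there is a $(w,b,d_b)$-system with $n\le R(w+2r)+d$.
\end{lemma}

\begin{proof}
By \eqref{eq:private}, at least $T-2\Delta>dR-2r\ge\epsilon+1$ of the sets $P_i$ have size $R$. For each of them, $\cD(P_i)$ is an $[R,r,\delta]_q$ MDS code. Put
\[
u=\lceil(h-b)/r\rceil=\epsilon-\lfloor(b-g)/r\rfloor\le\epsilon+1 .
\]
By \eqref{eq:local}, we can choose $h-b+u(\delta-1)=d-d_b$ coordinates in $u$ of these sets that support a subspace $\cD'\subseteq\cD$ of dimension $h-b$. Since $\cD'\cap\cC=0$, the quotient $\cD/(\cC+\cD')$ has dimension $b$.

Let the $\cM_i$ be the codes $\cD(P_i)$ on the remaining $w$ sets of size $R$, and let $\sigma$ be the quotient map. A nonzero word in $\ker\sigma$ becomes a nonzero word of $\cC$ after adding a word of $\cD'$. Its weight is therefore at least $d_b$. Also $T\le w+2(r-1)+\epsilon+1$, which gives the bound on $n$.
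\end{proof}

In fixed characteristic we use one more tool. It is the lifted-code argument of Guo, Kopparty, and Sudan \cite{GKS}, and the Appendix includes the short proof.

\begin{lemma}\label{lem:lift}
For every prime $p$ and integer $b\ge1$ there is $c>0$ with the following property. If $q$ is a power of $p$, and each point of $\Omega\subseteq\F_q^b$ lies on an affine line that contains no other point of $\Omega$, then $|\Omega|\le2q^{b-c}$.
\end{lemma}

\begin{theorem}\label{thm:bounds}
Let $\cC$ be an optimal $[n,k,d]_q$ code with $d\ge2\delta+1$ and $n>dR^2$.
\begin{enumerate}
\item We have $n\le\frac RK\nu_{2\delta}+2rR+d$.
\item If the integers $0\le b\le h$, $m\ge1$, and $0\le s\le r-1$ satisfy $2(m\delta+s)<d_b$, then $n=O(q^{(b-s)/m-1})$.
\item If, in addition, $s\le r-2$ and $2(m\delta+s)+1<d_b$, then $n=O(q^{(b-s-c)/m-1})$, where $c>0$ depends only on $b$ and the characteristic.
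\item If $d\ge R+\delta$, then $n=O(q^{(r+g)/2})$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the systems of Lemma \ref{lem:system}. Since $n>dR^2$, they have $w>d$, and so $n=O(w)$.

1) Take $b=\min\{h,2\delta\}$, so that $d_b\ge2\delta+1$. Each $\cM_i$ has exactly $K$ words of weight $\delta$ up to scalars. No nontrivial combination of two such words lies in $\ker\sigma$. Hence they map to $wK$ distinct points of $\PG(b-1,q)$, and $wK\le\nu_{2\delta}$.

2) This is a sphere-packing argument inside the direct sum of the local codes; compare \cite{ABHMT}. Let $\mathcal W$ be the set of words that are nonzero in exactly $m$ of the $\cM_i$, are supported on the first $\delta+s$ coordinates in the last of these $m$ codes, and are supported on the first $\delta$ coordinates in each of the others. Then
\[
|\mathcal W|=\binom wm(q-1)^{m-1}(q^{s+1}-1)\ge\binom wm(q-1)^{m+s}.
\]
These words have weight at most $m\delta+s$, so $\sigma$ is injective on $\mathcal W$. The inequality $|\mathcal W|\le q^b$ gives the claim.

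3) Let $x\in\mathcal W$. In the last code in which $x$ is nonzero, take a word $y$ of weight $\delta$ supported on the coordinates $1,\dots,\delta-1$ and $\delta+s+1$. For $\lambda\ne0$, the word $x+\lambda y$ is not in $\mathcal W$ and has weight at most $m\delta+s+1$. It differs from each word of $\mathcal W$ in fewer than $d_b$ places. So the line $\sigma(x)+\F_q\sigma(y)$ meets $\sigma(\mathcal W)$ only in $\sigma(x)$. Lemma \ref{lem:lift} gives $|\mathcal W|\le2q^{b-c}$.

4) Here $\epsilon\ge1$. Take $b=r+g$, so that $d_b=b+2\delta-1$, and put $j=\max\{g,1\}$. Then $j\le b-j\le r$. Let $B_i$ be the image under $\sigma$ of the words of $\cM_i$ supported on its first $b-j+\delta-1$ coordinates. It has dimension $b-j$. Let $\Omega_i\subseteq B_i$ be the image of those among them that are nonzero and have weight at most $j+\delta-1$. Put $M=\min_i|\Omega_i|$.

For $i\ne i'$, the value of $d_b$ gives $\Omega_i\cap B_{i'}=\emptyset$. The set $\Omega_i\cup\{0\}$ contains a subspace of dimension $j$. Hence $M\ge q^j-1$ and $B_i+B_{i'}=\F_q^b$. For a uniformly random $z\in\F_q^b$, the events $z\in B_i$ are therefore pairwise independent, each of probability $q^{-j}$. The number of these events that occur has mean $wq^{-j}$ and variance at most $wq^{-j}$. It equals $1$ on each of the disjoint sets $\Omega_i$. Thus $wM(wq^{-j}-1)^2\le q^b\cdot wq^{-j}$, and so
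\begin{equation}\label{eq:variance}
w\le q^j+\sqrt{q^{b+j}/M}\le3q^{b/2}.
\end{equation}
\end{proof}

\begin{corollary}\label{cor:exp}
Every optimal code with $d\ge2\delta+1$ has length $O(q^{2\delta-1})$. If $d\le\min\{4\delta,R\}$, it also has length $O(q^{\lfloor d/2\rfloor})$.
\end{corollary}

\begin{proof}
We may assume $n>dR^2$. The first claim is part 1) of Theorem \ref{thm:bounds}. For the second, use part 2) with $b=h=d-\delta$, $m=1$, and $s=\lfloor(d-1)/2\rfloor-\delta$.
\end{proof}

\begin{remark}
The choice $b=h$, $s=0$ recovers the exponent of Theorem \ref{thm:old}. One can take $s\ge1$ unless $d\equiv1,2\pmod{2\delta}$, and part 3) applies when $d\equiv2\pmod{2\delta}$. For $d=3\delta\le R$ the exponent drops from $2\delta-1$ to $\lfloor3\delta/2\rfloor$. For $d=4\delta\le R$ it drops from $3\delta-1$ to $2\delta-1$. For $\delta=2$, part 1) removes the exceptional case $4\mid d$ of \cite{GXY}; for example, the bound for $d=8$ falls from $O(q^4)$ to $O(q^3)$. Part 4) extends the bound $O(q^{3/2})$ of \cite{CFC} for $r=2$ and $d=2\delta+2$.
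\end{remark}

For $d=2\delta+1$ we keep the irregular sets in the count. When $R\mid n$ and the repair sets are disjoint, the resulting bound is that of \cite{CFC}.

\begin{corollary}\label{cor:necessary}
Let $r\ge3$. If there is an optimal $[n,k,2\delta+1]_q$ code with $n>(2\delta+1)R^2$, then
\begin{equation}\label{eq:main}
\Delta\le r-\delta-2\qquad\text{and}\qquad n\le\frac RK\,\nu_{\delta+1}+(2\delta-1)\Delta .
\end{equation}
\end{corollary}

\begin{proof}
Here $\epsilon=0$ and $g=h=\delta+1$, so the first inequality is part of Theorem \ref{thm:structure}. By \eqref{eq:local}, each $\delta$-subset of a set $P_i$ is the support of a word of $\cD$. Since $d>2\delta$, these words give distinct projective points of the $(\delta+1)$-dimensional space $\cD/\cC$. Removing one element from a set of size at most $R$ destroys at most $\binom{R-1}{\delta-1}=\delta K/R$ of its $\delta$-subsets. So, by \eqref{eq:private},
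\[
\nu_{\delta+1}\ge\sum_{i=1}^T\binom{|P_i|}{\delta}\ge TK-2\Delta\frac{\delta K}{R}=\frac KR\bigl(n-(2\delta-1)\Delta\bigr).\qedhere
\]
\end{proof}

\section{Optimal Locally Repairable Codes with Maximum Length}\label{sec:constr}

We now show that \eqref{eq:main} is sufficient over large fields. We first reduce the problem to packing copies of two fixed point sets in a projective space, and then solve the packing problem.

\subsection{A general construction}

\begin{construction}\label{cons}
Let $q\ge2R-1$ and $n=TR-\Delta$, where $0\le2\Delta\le T$. Fix $R$-subsets $\Theta,\Theta'\subseteq\F_q$ with exactly one common element, and fix $\lambda\in\F_q\setminus\{0,-1\}$. For a word $x$ indexed by field elements, write $\mu_j(x,\Theta)=\sum_{\theta\in\Theta}x_\theta\theta^j$, and similarly for $\Theta'$.

\emph{Step 1 -- Single blocks.} Let $\cM^{(1)}$ consist of the words $x\in\F_q^{\Theta}$ with $\mu_j(x,\Theta)=0$ for $0\le j\le\delta-2$. Put
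\[
H^{(1)}x=\bigl(\mu_j(x,\Theta)\bigr)_{\delta-1\le j\le2\delta-1}\in\F_q^{\delta+1}.
\]

\emph{Step 2 -- Double blocks.} Let $\cM^{(2)}$ consist of the words $x\in\F_q^{\Theta\cup\Theta'}$ with $\mu_j(x,\Theta)=\mu_j(x,\Theta')=0$ for $0\le j\le\delta-2$. Put
\[
H^{(2)}x=\bigl(\mu_j(x,\Theta)+\lambda\mu_j(x,\Theta')\bigr)_{\delta-1\le j\le2\delta-1}\in\F_q^{\delta+1}.
\]

\emph{Step 3 -- Global parity checks.} Let $e_i=2$ for $1\le i\le\Delta$, and $e_i=1$ for $\Delta<i\le T-\Delta$. Given matrices $\gamma_i\in\GL_{\delta+1}(q)$, define the code of length $n$
\[
\cC=\Bigl\{(x_1,\dots,x_{T-\Delta}):\ x_i\in\cM^{(e_i)},\ \sum_i\gamma_iH^{(e_i)}x_i=0\Bigr\}.
\]
\end{construction}

For $e=1,2$, a nonzero word $x\in\cM^{(e)}$ with $H^{(e)}x=0$ has weight at least $2\delta+1$. For $e=1$, this holds because $x$ satisfies $2\delta$ Vandermonde checks. For $e=2$, the same is true of the word obtained by multiplying the entries of $x$ by $1$, $1+\lambda$, and $\lambda$ on $\Theta\setminus\Theta'$, $\Theta\cap\Theta'$, and $\Theta'\setminus\Theta$, respectively.

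Let $F^{(e)}\subseteq\PG(\delta,q)$ be the set of points spanned by the vectors $H^{(e)}x$, where $x\in\cM^{(e)}$ has weight $\delta$. Non-proportional words give distinct points, by the previous paragraph. A word of $\cM^{(2)}$ that is nonzero on $\Theta\cap\Theta'$ has weight at least $2\delta-1>\delta$. Therefore
\begin{equation}\label{eq:sizes}
|F^{(1)}|=K,\qquad|F^{(2)}|=2\binom{R-1}{\delta}=2K-\frac{2\delta K}{R}.
\end{equation}

\begin{theorem}\label{thm:construction}
If $\Delta\le r-\delta-2$ and the sets $\gamma_iF^{(e_i)}$ are pairwise disjoint, then Construction \ref{cons} gives an optimal $[n,Tr-\Delta-\delta-1,2\delta+1]_q$ code.
\end{theorem}

\begin{proof}
The copies of $\Theta$ and $\Theta'$ are repair sets. Suppose that a nonzero codeword has weight at most $2\delta$. It cannot be supported in one block. Every nonzero block has weight at least $\delta$, so there are exactly two nonzero blocks, each of weight $\delta$. The global checks then give a common point of two of the sets $\gamma_iF^{(e_i)}$, a contradiction. Hence $d\ge2\delta+1$.

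The code is defined by $T(\delta-1)+\delta+1$ checks, so $k\ge k_0=Tr-\Delta-\delta-1$. Since $\lceil k_0/r\rceil=T$, the right-hand side of \eqref{eq:singleton} equals $2\delta+1$ at $k=k_0$. It is strictly decreasing in $k$. Thus $k=k_0$ and $d=2\delta+1$.
\end{proof}

\subsection{Optimal codes based on tilings of projective spaces}

Let $V=\PG(N,q)$ and $v=|V|$, and fix a set $F\subseteq V$ of $\kappa$ points. A \emph{copy} is a set $\gamma F$ with $\gamma\in\GL_{N+1}(q)$. A subset of $V$ is \emph{tileable} if it is a disjoint union of copies.

\begin{theorem}\label{thm:tiling}
For every $\kappa\ge2$ there is $q_1(\kappa)$ such that the following holds for all prime powers $q\ge q_1(\kappa)$, all $N\ge2$, and all $F$ with $|F|=\kappa$. If $A\subseteq V$, $|A|\le q$, and $\kappa$ divides $|V\setminus A|$, then $V\setminus A$ is tileable.
\end{theorem}

The statement is in the spirit of the theorem of Gruslys, Leader, and Tan \cite{GLT} on tiling integer lattices, though the proof is different. We need four lemmas. In each of them $N\ge2$, and $q$ is large in terms of $\kappa$ and of the constants $\eta,\xi$ where these appear. We identify a subset of $V$ with its indicator vector in $\mathbb Z^V$.

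The first lemma is the algebraic core of the proof. It shows that the size is the only divisibility obstacle.

\begin{lemma}\label{lem:signed}
For any distinct points $x,y\in V$, the vector $\{x\}-\{y\}$ is a sum of at most $16^\kappa$ copies with signs $\pm1$.
\end{lemma}

The second lemma removes the overlaps. The idea of eliminating cancelling pairs one at a time comes from Keevash's work on designs \cite{K}.

\begin{lemma}\label{lem:exchange}
There is $C_1=C_1(\kappa)\ge1$ such that, for any distinct points $x,y\in V$, some set $W$ of at most $C_1$ points, none on the line $xy$, makes both $W\cup\{x\}$ and $W\cup\{y\}$ tileable.
\end{lemma}

The third lemma follows the absorbing scheme of Montgomery \cite{M}, as arranged by Nenadov and Pehova \cite{NP}.

\begin{lemma}\label{lem:absorb}
For every $\eta>0$ there is $\xi=\xi(\kappa,\eta)>0$ with the following property. If $|A|\le q$, there is $Q\subseteq V\setminus A$ with $|Q|\le\eta v$ such that $Q\cup L$ is tileable for every $L\subseteq V\setminus Q$ with $|L|\le\xi v$ and $\kappa\mid|Q|+|L|$.
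\end{lemma}

The fourth lemma combines Kahn's matching theorem \cite{Kahn} with a correction of weights, similar to the regularity boosting of \cite{GKLO}.

\begin{lemma}\label{lem:almost}
Let $\xi>0$. If $B\subseteq V$ and $|B|\le v/(20\kappa^2)$, then $V\setminus B$ has a tileable subset that omits at most $\xi v$ of its points.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:tiling}]
Take $\xi$ and $Q$ from Lemma \ref{lem:absorb} with $\eta=1/(40\kappa^2)$. Since $|A|\le q\le\sqrt v$, Lemma \ref{lem:almost} applies to $B=A\cup Q$. It tiles $V\setminus B$ apart from a set $L$ of at most $\xi v$ points. We have $|Q|+|L|\equiv|V\setminus A|\equiv0\pmod\kappa$, so $Q\cup L$ is tileable as well.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For all $r\ge3$ and $\delta\ge2$ there is $q_0$ such that the following holds for every prime power $q\ge q_0$ and every $n>(2\delta+1)R^2$. An optimal code over $\F_q$ of length $n$ and minimum distance $2\delta+1$ exists if and only if \eqref{eq:main} holds, where $\Delta=R\lceil n/R\rceil-n$.
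\end{theorem}

\begin{proof}
Necessity is Corollary \ref{cor:necessary}. Assume \eqref{eq:main}, and put $T=\lceil n/R\rceil$, so that $T\ge2\Delta$. A uniformly random projective image of $F^{(2)}$ meets a given set $U$ with probability at most $|F^{(2)}||U|/\nu_{\delta+1}$. For large $q$ we can therefore choose $\Delta$ disjoint images of $F^{(2)}$, one after another. Let $A_0$ be their union. By \eqref{eq:sizes} and \eqref{eq:main},
\[
|A_0|+(T-2\Delta)K=\frac KR\bigl(n-(2\delta-1)\Delta\bigr)\le\nu_{\delta+1}.
\]
Add fewer than $K$ points to $A_0$ to obtain a set $A$ whose complement has size divisible by $K$. For large $q$ we have $|A|\le q$. By Theorem \ref{thm:tiling}, the complement is tiled by
\[
\left\lfloor(\nu_{\delta+1}-|A_0|)/K\right\rfloor\ge T-2\Delta
\]
copies of $F^{(1)}$. Keep $T-2\Delta$ of them, and apply Theorem \ref{thm:construction}.
\end{proof}

\begin{corollary}
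For $r\ge\delta+2$ and large $q$, the largest multiple of $R$ that is the length of an optimal code of distance $2\delta+1$ is $R\lfloor\nu_{\delta+1}/K\rfloor$. The largest length overall is $\frac RK\nu_{\delta+1}+O(1)$.
\end{corollary}

For example, for $\delta=2$, $r=4$, and large $q$, the longest optimal code of distance $5$ has length exactly $5\lfloor(q^2+q+1)/10\rfloor$.

\begin{remark}
The threshold in Theorem \ref{thm:tiling} does not depend on $N$. Embed $F^{(1)}$ in $\PG(b-1,q)$ and argue as above. For large $q$ and every $b\ge\delta+1$, we find that a $(w,b,2\delta+1)$-system exists if and only if $wK\le\nu_b$. When $K\mid\nu_b$, this gives perfect locally repairable codes, that is, codes attaining this sphere-packing bound. For $r=\delta=2$, such codes were constructed algebraically in \cite{FFCX}.
\end{remark}

\subsection{Explicit optimal codes with $d=2R$}

Part 4) of Theorem \ref{thm:bounds} can be nearly tight as well. The code below is a simple generalized concatenation. It extends the sunflower construction given in \cite{CFC} for $r=2$.

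\begin{theorem}\label{thm:2R}
Let $r\ge3$, $\delta\ge2r-2$, and $q\ge R$. The maximum length $n^*$ of an optimal code over $\F_q$ with distance $2R$ satisfies
\[
Rq^{r-1}\le n^*\le4\sqrt{Rq}\;q^{r-1}.
\]
Hence, for fixed $r$ and $\delta$, the exponent lies between $r-1$ and $r-\frac12$. If $R$ is a fixed positive fraction of $q$, the bounds agree up to a constant factor.
\end{theorem}

\begin{proof}
For $f\in\F_q[X]$ with $\deg f<r$, regard its $r-1$ non-constant coefficients as an element $\beta(f)\in\F_{q^{r-1}}$. Consider the families $(f_x)_{x\in\F_{q^{r-1}}}$ of such polynomials with
\[
\sum_xf_x(0)=0,\qquad\sum_x\beta(f_x)=\sum_xx\beta(f_x)=0 .
\]
Evaluate each $f_x$ at $R$ fixed elements of $\F_q$. This gives a code with all symbol $(r,\delta)$-locality, of length $Rq^{r-1}$ and dimension at least $rq^{r-1}-2r+1$.

If some $f_x$ is not constant, then at least three are not, and the weight is at least $3\delta\ge2R$. Otherwise a nonzero family contains two nonzero constants, and the weight is again at least $2R$. The right-hand side of \eqref{eq:singleton} equals $2R$ at $k=rq^{r-1}-2r+1$, so the code is optimal with distance $2R$.

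For the upper bound we may assume $n>dR^2$, since $dR^2=2R^3\le2Rq^{r-1}$. In \eqref{eq:variance} we have $j=g=r-1$ and $b=2r-1$, and $M$ counts the nonzero local codewords that have a zero entry. Thus
\[
M\ge R(q^{r-1}-1)-\binom R2(q^{r-2}-1)\ge\frac{Rq^{r-1}}4 ,
\]
and $w\le q^{r-1}+2q^{r-1/2}/\sqrt R$. Since $2r+2\le q^{r-1}$, Lemma \ref{lem:system} gives $n\le2Rq^{r-1}+2\sqrt{Rq}\,q^{r-1}$. The claim follows from $R\le q$.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

For distance $2\delta+1$ and large fields, we replaced the order-optimal bound and construction of \cite{CMST} by a necessary and sufficient condition on the length. For larger distances, we lowered the exponent of the upper bound in the cases listed after Corollary \ref{cor:exp}, and showed that it is always at most $2\delta-1$.

Two problems remain. First, we have not found the true exponent for general $d$. For instance, when $\delta=2$, $d=7$, and $r\ge6$, our bound is $O(q^3)$, while the codes of \cite{XY} have length $q^{2-o(1)}$. Second, the proof of Theorem \ref{thm:tiling} is not explicit and needs a very large field. Algebraic tilings over moderate fields would turn Construction \ref{cons} into practical codes of maximum length.

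\section*{Appendix}

\noindent\textbf{Proof of Lemma \ref{lem:cover}}

We use the greedy procedure behind Lemma \ref{lem:singleton}; see also \cite{SDYL,ZC}. Put $\tau=\lceil k/r\rceil$ and $a=\tau r-k$. Write $U_i=S_1\cup\dots\cup S_i$, $N_i=S_i\setminus U_{i-1}$, and $\rho_i=\rank(U_i)-\rank(U_{i-1})$. While $\rank(U_{i-1})<k$, choose a repair set $S_i$ that increases the rank. Say this takes $\tau'$ steps. Afterwards, choose repair sets of uncovered coordinates until $[n]$ is covered.

Any $\delta-1$ coordinates of $S_i$ are determined by its other coordinates. Hence $1\le\rho_i\le|N_i|-\delta+1\le r$ for $i\le\tau'$, and so $\tau'\ge\tau$. Extend $U_{\tau'-1}$ to a set of rank $k-1$. Its size is at least $k-1+(\tau'-1)(\delta-1)$, and at most $n-d=k-1+(\tau-1)(\delta-1)$. Therefore $\tau'=\tau$. Also $|U_\tau|\ge k+\tau(\delta-1)=n-(d-\delta)$, so $\ell\le\tau+d-\delta$.

Call $S_i$ \emph{full} if $i\le\tau$ and $\rho_i=r$. A full set has size $R$ and rank $r$, and it misses all earlier sets. Since $\sum_{i\le\tau}(r-\rho_i)=a$, there are at least $\tau-a$ full sets. A set $S_j$ meets at most $|S_j\setminus N_j|$ earlier full sets. This number is at most $r-\rho_j$ if $j\le\tau$, and at most $R-1$ otherwise. So at least $\tau-2a-(d-\delta)(R-1)$ full sets meet no other set.

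From $n=\tau R-a+d-\delta>dR^2$ we get $\tau>dR-(d-\delta)/R$. As $2a\le\delta R$, the number of such sets exceeds $(d-\delta)(1-1/R)\ge(d-\delta)/R\ge\epsilon$.\qed

\vspace{2mm}
\noindent\textbf{Proof of Lemma \ref{lem:lift}}

Let $q=p^f$, and let $t$ be the least integer with $p^t>b$. Choose $\lfloor f/t\rfloor$ disjoint runs of $t$ consecutive positions among the $f$ base-$p$ digits. Call a monomial $\prod_{i=1}^bX_i^{e_i}$, with $0\le e_i<q$, \emph{good} if there is a run on which all digits of all the $e_i$ vanish.

Restrict a good monomial to a line with parameter $\lambda$. By Lucas' theorem, it becomes a combination of powers $\lambda^{e'_1+\dots+e'_b}$, where every $e'_i<q$ has zero digits on that run. Multiplication by a power of $p$ modulo $q-1$ rotates the digits and can move the run to the top. The rotated numbers have sum at most $b(p^{f-t}-1)<q-1$, and this sum is zero only if all $e'_i=0$. So $\sum_ie'_i$ is not a positive multiple of $q-1$. Hence a good monomial sums to zero on every line.

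It follows that a combination of good monomials that vanishes outside $\Omega$ vanishes everywhere. So there are at most $q^b-|\Omega|$ good monomials, and
\[
|\Omega|\le q^b(1-p^{-tb})^{\lfloor f/t\rfloor}\le2q^{b-c},\qquad c=-\tfrac1t\log_p(1-p^{-tb}).
\]
\qed

\vspace{2mm}
In the remaining proofs we use two standard facts. The group $\GL_{N+1}(q)$ is $2$-transitive on $V$. The stabilizer of two points $x,y$ has two further orbits: the other $q-1$ points of the line $xy$, and the points off that line. Note also that $v\ge q^2+q+1$.

\vspace{2mm}
\noindent\textbf{Proof of Lemma \ref{lem:signed}}

Put $D=\kappa-1$. For a nonzero vector $\bu$, let $\pt{\bu}\in\mathbb Z^V$ be the indicator of the point it spans. For field elements $a_i$ and an index set $I$, write $a_I=\sum_{i\in I}a_i$.

\emph{Step 1.} We claim that, for independent vectors $\bu,\bz$ and any $a_1,\dots,a_D\in\F_q$, the \emph{cube}
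\begin{equation}\label{eq:cube}
\sum_{I\subseteq[D]}(-1)^{|I|}\pt{\bu+a_I\bz}
\end{equation}
is a signed sum of $2^D$ copies.

There are more than $D$ lines through a point of $F$, so one of them contains no other point of $F$. Replacing $F$ by a copy, we may assume that $F=\pt{\bu}+\pt{\bu_1}+\dots+\pt{\bu_D}$, with $\bu,\bz,\bu_i$ independent for each $i$. Choose linear forms $\phi_i$ with $\phi_i(\bz)=\phi_i(\bu_i)=0$ and $\phi_i(\bu)=a_i$. The transvections $\gamma_i\colon\mathbf w\mapsto\mathbf w+\phi_i(\mathbf w)\bz$ commute, and $\gamma_i$ fixes $\bu_i$. So the operator $\prod_{i=1}^D(1-\gamma_i)$ on $\mathbb Z^V$ annihilates every $\pt{\bu_i}$. Applied to $F$, it gives \eqref{eq:cube}.

\emph{Step 2.} Choose independent vectors $\bu,\bz$ and $c\in\F_q\setminus\{0,1\}$ with $\{x\}=\pt{\bu+\bz}$ and $\{y\}=\pt{\bu+c\bz}$. Define $\Phi\colon\F_q^2\to\mathbb Z^V$ by $\Phi(0,0)=0$ and, elsewhere,
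\[
\Phi(s,t)=\pt{s\bu+t\bz}-\pt{s\bu+ct\bz}.
\]
Then $\Phi(s,0)=\Phi(0,t)=0$, and $\Phi(s,s)=\{x\}-\{y\}$ for $s\ne0$.

Let $X_a$ and $Y_a$ be the operators that shift the first and the second argument by $a$. Any value of $\prod_{i=1}^D(1-Y_{a_i})\Phi$ is zero if $s=0$, and is a difference of two cubes if $s\ne0$. The same holds for $\prod_{i=1}^D(1-X_{a_i})\Phi$, according as $t=0$ or $t\ne0$.

For large $q$, choose $a_1,\dots,a_{2D-1}$ greedily so that $a_I\ne0$ for every nonempty $I$. Then
\[
\Bigl(\prod_{i=1}^{2D-1}(1-X_{a_i}Y_{a_i})\Phi\Bigr)(0,0)=\sum_{I\ne\emptyset}(-1)^{|I|}\Phi(a_I,a_I)=\{y\}-\{x\}.
\]
Expand the product using $1-X_aY_a=(1-X_a)+X_a(1-Y_a)$. Each of the $2^{2D-1}$ terms contains $D$ differences in the same argument. Expanding its other $D-1$ differences writes the term as a signed sum of at most $2^D$ cubes. By Step 1, the total number of copies is at most $2^{4D-1}\le16^\kappa$.\qed

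\vspace{2mm}
\noindent\textbf{Proof of Lemma \ref{lem:exchange}}

Lemma \ref{lem:signed} gives multisets $\cP$ and $\cN$ of copies whose sums $\mu^+$ and $\mu^-$ satisfy $\mu^+-\mu^-=\{x\}-\{y\}$. Let $U_0$ be the union of these copies and the line $xy$.

Suppose that $\mu^+(z)>0$ and $\mu^-(z)>0$ for some $z\in U_0$. We shall modify $\cP$ and $\cN$ so that both sums change by $W'-\{z\}$. Here $W'$ is a set of at most $3\kappa^2$ points, disjoint from $U_0$ and from the sets $W'$ of earlier steps. This can happen at most $\kappa16^\kappa$ times. At the end, $\mu^+=W+\{x\}$ and $\mu^-=W+\{y\}$, where $W$ is the union of the sets $W'$. This proves the lemma.

To carry out a step, identify $V$ with the abelian group $\F_{q^{N+1}}^*/\F_q^*$ so that $z=1$. Multiplication by a group element maps copies to copies, and $\mathbb Z^V$ becomes the group ring. For a copy $G$ containing $1$, write $G^*=G\setminus\{1\}$.

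We claim that, if $|B|\le2\kappa$ and $|U|\le2q$, there is a copy $G\ni1$ such that the products $\beta\zeta$, for $\beta\in B$ and $\zeta\in G^*$, are distinct and lie outside $U$. Apply a uniformly random element of the stabilizer of $1$ to any copy through $1$. Each $\zeta$ is then uniform on $V\setminus\{1\}$, so $\beta\zeta\in U$ has probability at most $2/q$. Given $\zeta$, any other $\zeta'$ is uniform on a set of size at least $q-1$. So $\beta\zeta=\beta'\zeta'$ has probability at most $1/(q-1)$. The claim follows by a union bound.

Take $G_0\in\cP$ and $G_3\in\cN$ containing $1$. Let $U$ consist of $U_0$ and the earlier sets $W'$. It contains $G_0\cup G_3$, and $|U|\le q+O_\kappa(1)$. Apply the claim with $B=G_0$ and $U$ to get $G_1$. In particular, $G_1^*$ misses $G_3$. Apply it again with $B=G_1^*\cup G_3$ and $U\cup G_0G_1^*$ to get $G_2$. Then
\[
W'=G_0G_1^*+(G_1^*+G_3)G_2^*=G_1^*+G_2^*+\sum_{i=0}^2G_i^*G_{i+1}^*
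\]
is a set of at most $3\kappa^2$ points outside $U$.

In $\cP$, replace $G_0$ by the copies $\zeta G_{i+1}$, for $0\le i\le2$ and $\zeta\in G_i^*$. Their sum is $G_0^*+W'$. In $\cN$, replace $G_3$ by the copies $\zeta G_i$, for $0\le i\le2$ and $\zeta\in G_{i+1}^*$. Their sum is $G_3^*+W'$. Both sums change as required.\qed

\vspace{2mm}
\noindent\textbf{Proof of Lemma \ref{lem:absorb}}

We use the following result of Montgomery \cite{M}.

\begin{quote}
For all large $m$ there is a bipartite graph of maximum degree at most $40$, with classes $X$ and $Y\cup Z$, where $|X|=3m$, $|Y|=|Z|=2m$, and $Y\cap Z=\emptyset$, such that $X$ has a perfect matching to $Y\cup Z'$ for every $m$-subset $Z'\subseteq Z$.
\end{quote}

The matching property survives the deletion of up to $m$ vertices of $Z$.

\emph{Step 1.} Put $C_2=\kappa(C_1+1)$. Let $S=\{x_1,\dots,x_\kappa\}\subseteq U$, where $|U|\le v/(4C_2)$. We find an \emph{absorber} for $S$ outside $U$, meaning a set $Q_S$ of at most $C_2$ points such that $Q_S$ and $Q_S\cup S$ are both tileable.

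A random copy $\{y_1,\dots,y_\kappa\}$ avoids $U$ with positive probability. For each $i$ in turn, take the set $W_i$ of Lemma \ref{lem:exchange} for $x_i$ and $y_i$. Move it by a random element fixing both points. Each of its points becomes uniform among the $v-q-1$ points off the line $x_iy_i$. So we can make $W_i$ avoid $U$ and all points chosen before.

Let $Q_S=\bigcup_i(W_i\cup\{y_i\})$, which is tileable. The set $Q_S\cup S$ is the disjoint union of the copy $\{y_1,\dots,y_\kappa\}$ and the tileable sets $W_i\cup\{x_i\}$.

\emph{Step 2.} A random copy through a point $x$ meets a set $U\not\ni x$ with probability at most $(\kappa-1)|U|/(v-1)$. So we can greedily choose at least $v/\kappa^2$ copies through $x$ that pairwise meet only in $x$.

Fix $\rho>0$ with $260C_2\rho\le\min\{\eta,1/(8C_2)\}$, and put $\beta=\rho^{\kappa-1}/(3\kappa^2)$. Select each point of $V$ independently with probability $\rho$, and then discard the points of $A$. Recall that $|A|\le\sqrt v$. By Chernoff's bound and a union bound over $x$, we obtain a set $Z\subseteq V\setminus A$ with $|Z|\le2\rho v$ and the following property. For every $x\in V$ there is a family $\cG_x$ of at least $\beta v$ copies through $x$, pairwise meeting only in $x$, whose other points all lie in $Z$.

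\emph{Step 3.} Put $m'=\lfloor\beta v/2\rfloor$ and $m=|Z|-m'$. Since $|Z|\ge\beta v$, we have $m\ge m'$. Take Montgomery's graph, delete $m-m'$ vertices of its set $Z$, and identify the rest with our set $Z$. Identify $Y$ with $2m$ new points. Assign to each $\alpha\in X$ a set $T_\alpha$ of $\kappa-1$ new points. For each edge $\alpha y$, choose an absorber for $T_\alpha\cup\{y\}$ by Step 1. All these sets are chosen disjoint from one another and from $A$.

Let $Q$ be the union of $Z$, $Y$, the sets $T_\alpha$, and the absorbers. There are at most $120m$ edges, so $|Q|\le130C_2m\le260C_2\rho v$. This gives $|Q|\le\eta v$, and shows that Step 1 applies throughout.

For every $m$-subset $Z'\subseteq Z$, the set $(Q\setminus Z)\cup Z'$ is tileable. Indeed, take a perfect matching of $X$ to $Y\cup Z'$. For each matching edge $\alpha y$, tile its absorber together with $T_\alpha\cup\{y\}$. Tile every other absorber on its own. In particular, $|Q|\equiv m'\pmod\kappa$.

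\emph{Step 4.} Put $\xi=\beta/(3\kappa)$, and let $L$ be as in the lemma. Cover each $x\in L$ by a member of $\cG_x$, keeping these copies disjoint. This uses $(\kappa-1)|L|\le m'$ points of $Z$, and
\[
(\kappa-1)|L|\equiv-|L|\equiv|Q|\equiv m'\pmod\kappa .
\]
Next, repeatedly choose an unused $x\in Z$ and a member of $\cG_x$ consisting of unused points, until exactly $m'$ points of $Z$ are used. All these choices are possible, since each used point blocks at most one member of $\cG_x$ and $m'<\beta v$. Exactly $m$ points of $Z$ remain, and Step 3 completes the tiling of $Q\cup L$.\qed

\vspace{2mm}
\noindent\textbf{Proof of Lemma \ref{lem:almost}}

We use Kahn's form of the Frankl--R\"odl--Pippenger theorem \cite[Theorem 1.2]{Kahn}.

\begin{quote}
For every $\kappa$ and $\xi>0$ there is $\xi'>0$ with the following property. Suppose the edges of a $\kappa$-uniform hypergraph have nonnegative weights, with total weight at most $1$ at every vertex and less than $\xi'$ on the edges containing any two distinct vertices. Then there is a matching whose size is at least $1-\xi$ times the sum of all the weights.
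\end{quote}

Let $V'=V\setminus B$, and let $\mathbf G$ be a uniformly random copy. By $2$-transitivity, for $x\ne y$,
\[
\Pr[x\in\mathbf G]=\frac\kappa v,\qquad\Pr[y\in\mathbf G\mid x\in\mathbf G]=\frac{\kappa-1}{v-1}.
\]
Give $\mathbb R^{V'}$ the maximum norm, and write $\bar\psi$ for the mean of $\psi$ over $V'$. Define two operators by
\[
(J\psi)(x)=\mathbb E\Bigl[\mathbf 1_{\mathbf G\subseteq V'}\sum_{y\in\mathbf G}\psi(y)\Bigm|x\in\mathbf G\Bigr],\qquad
J_0\psi=\psi+(\kappa-1)\bar\psi .
\]
To compare them, let $\|\psi\|\le1$, and extend $\psi$ to $B$ by the value $\bar\psi$. Dropping the indicator changes $(J\psi)(x)$ by at most $\kappa(\kappa-1)|B|/(v-1)\le1/20$. The resulting expectation equals
\[
(J_0\psi)(x)+\frac{\kappa-1}{v-1}\bigl(\bar\psi-\psi(x)\bigr).
\]
Hence $\|J-J_0\|\le1/8$ for large $q$. The inverse $J_0^{-1}\psi=\psi-\frac{\kappa-1}{\kappa}\bar\psi$ has norm at most $2$, and it maps the constant $1$ to $1/\kappa$. By the Neumann series, the equation $J\psi=1$ has a solution with $\|\psi-1/\kappa\|\le1/(3\kappa)$.

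Give each copy $G\subseteq V'$ the positive weight
\[
\omega(G)=\frac v\kappa\Pr[\mathbf G=G]\sum_{y\in G}\psi(y).
\]
The total weight at $x\in V'$ is $(J\psi)(x)=1$, so the weights sum to $|V'|/\kappa$. The total weight at a pair of points is at most $\frac43\cdot\frac{\kappa-1}{v-1}$, which is less than $\xi'$ for large $q$. Kahn's theorem now gives disjoint copies that cover at least $(1-\xi)|V'|$ points of $V'$.\qed

\begin{thebibliography}{99}

\bibitem{ABHMT} A. Agarwal, A. Barg, S. Hu, A. Mazumdar, and I. Tamo, ``Combinatorial alphabet-dependent bounds for locally recoverable codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 64, no. 5, pp. 3481--3492, 2018.

\bibitem{BCGLP} A. Beemer, R. Coatney, V. Guruswami, H. H. L\'opez, and F. Pi\~nero, ``Explicit optimal-length locally repairable codes of distance 5,'' arXiv:1810.03980.

\bibitem{CMST} H. Cai, Y. Miao, M. Schwartz, and X. Tang, ``On optimal locally repairable codes with super-linear length,'' arXiv:1812.11942.

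\bibitem{CS} H. Cai and M. Schwartz, ``On optimal locally repairable codes and generalized sector-disk codes,'' arXiv:2001.02909.

\bibitem{CFC} B. Chen, W. Fang, Y. Chen, S.-T. Xia, F.-W. Fu, and X. Chen, ``Some results on the improved bound and construction of optimal $(r,\delta)$ LRCs,'' arXiv:2202.03301.

\bibitem{CFXHF} B. Chen, W. Fang, S.-T. Xia, J. Hao, and F.-W. Fu, ``Improved bounds and Singleton-optimal constructions of locally repairable codes with minimum distance 5 and 6,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, no. 1, 2021.

\bibitem{FFCX} W. Fang, F.-W. Fu, B. Chen, and S.-T. Xia, ``Singleton-optimal LRCs and perfect LRCs via cyclic and constacyclic codes,'' arXiv:2303.06287.

\bibitem{GKLO} S. Glock, D. K\"uhn, A. Lo, and D. Osthus, ``The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$,'' \emph{Mem. Amer. Math. Soc.}, vol. 284, 2023.

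\bibitem{GHSY} P. Gopalan, C. Huang, H. Simitci, and S. Yekhanin, ``On the locality of codeword symbols,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, no. 11, pp. 6925--6934, 2012.

\bibitem{GLT} V. Gruslys, I. Leader, and T. S. Tan, ``Tiling with arbitrary tiles,'' arXiv:1505.03697.

\bibitem{GKS} A. Guo, S. Kopparty, and M. Sudan, ``New affine-invariant codes from lifting,'' in \emph{Proc. ITCS}, 2013.

\bibitem{GXY} V. Guruswami, C. Xing, and C. Yuan, ``How long can optimal locally repairable codes be?'' arXiv:1807.01064.

\bibitem{HCL} C. Huang, M. Chen, and J. Li, ``Pyramid codes: Flexible schemes to trade space for access efficiency in reliable data storage systems,'' in \emph{Proc. NCA}, 2007.

\bibitem{Jin} L. Jin, ``Explicit construction of optimal locally recoverable codes of distance 5 and 6 via binary constant weight codes,'' arXiv:1808.04558.

\bibitem{Kahn} J. Kahn, ``A linear programming perspective on the Frankl--R\"odl--Pippenger theorem,'' \emph{Random Structures Algorithms}, vol. 8, pp. 149--157, 1996.

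\bibitem{K} P. Keevash, ``The existence of designs,'' arXiv:1401.3665.

\bibitem{KWG} X. Kong, X. Wang, and G. Ge, ``New constructions of optimal locally repairable codes with super-linear length,'' arXiv:2012.15094.

\bibitem{LWXY} S. Liu, T. Wu, C. Xing, and C. Yuan, ``Upper bounds on maximum lengths of Singleton-optimal locally repairable codes,'' arXiv:2207.05417.

\bibitem{LXY} Y. Luo, C. Xing, and C. Yuan, ``Optimal locally repairable codes of distance 3 and 4 via cyclic codes,'' arXiv:1801.03623.

\bibitem{MS} F. J. MacWilliams and N. J. A. Sloane, \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.

\bibitem{M} R. Montgomery, ``Spanning trees in random graphs,'' \emph{Adv. Math.}, vol. 356, 106793, 2019.

\bibitem{NP} R. Nenadov and Y. Pehova, ``On a Ramsey--Tur\'an variant of the Hajnal--Szemer\'edi theorem,'' \emph{SIAM J. Discrete Math.}, vol. 34, 2020.

\bibitem{PKLK} N. Prakash, G. M. Kamath, V. Lalitha, and P. V. Kumar, ``Optimal linear codes with a local-error-correction property,'' in \emph{Proc. IEEE ISIT}, 2012.

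\bibitem{SDYL} W. Song, S. H. Dau, C. Yuen, and T. J. Li, ``Optimal locally repairable linear codes,'' \emph{IEEE J. Sel. Areas Commun.}, vol. 32, no. 5, pp. 1019--1036, 2014.

\bibitem{TB} I. Tamo and A. Barg, ``A family of optimal locally recoverable codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 8, pp. 4661--4676, 2014.

\bibitem{XY} C. Xing and C. Yuan, ``Construction of optimal locally recoverable codes and connection with hypergraph,'' arXiv:1811.09142.

\bibitem{ZC} K. Zhou and M. Cao, ``Length bounds and structural characterizations of optimal $(r,\delta)$-locally repairable codes,'' arXiv:2612.49938.

\end{thebibliography}
\end{document}
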